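\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[cmtip,matrix,arrow]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\lin}{{\operatorname{lin}}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\wh}{\widehat}
\newcommand{\p}{\partial}
\renewcommand{\subset}{\subseteq}
\renewcommand{\labelenumi}{(\alph{enumi})}

\begin{document}
\title{Hausdorff quotients of double vector bundles and multigraded bundles}
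\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every multigraded bundle is a homogeneous space for a bundle of nilpotent Lie groups. We show that the quotient by an arbitrary smooth family of connected subgroups is a manifold as soon as it is Hausdorff, and that it is then smoothly equivalent to a quotient of vector bundles. For double vector bundles this happens exactly when the orbits have constant dimension; for triple vector bundles that criterion fails. We also classify graded quotients with a change of base, and show that Hausdorff double coset spaces of connected subgroups of simply connected nilpotent Lie groups are Euclidean.
\end{abstract}

\maketitle

\section{Introduction}
A double vector bundle is a manifold $D$ with two vector bundle structures whose scalar multiplications commute. It is usually displayed as
\[
\xymatrix{ D \ar[r] \ar[d] & B \ar[d]\\ A \ar[r] & M.}
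\]
The notion is due to Pradines and was developed by Mackenzie \cite{mac}. The definition just given is that of Grabowski and Rotkiewicz \cite{gr1,gr2}. It leads to the wider class of \emph{$n$-graded bundles} $E\to M$, the manifolds with a smooth action of the monoid $(\R^n,\cdot)$. These include $n$-fold vector bundles and higher tangent bundles.

Meinrenken \cite{me} classified the quotients of such bundles over the fixed base $M$. The vector fields of negative degree on $E$ are the sections of a bundle $\g\to M$ of nilpotent Lie algebras, and $G=\exp\g$ acts transitively on the fibers of $E$. By \cite[Theorems 3.2 and 4.2]{me}, the quotients of $E$ are the orbit spaces $E/H$, where $H=\exp\h$ for a graded Lie subalgebra bundle $\h\subset\g$ satisfying
\begin{equation}\label{eq:me}
\h\cap \cP^+\g=\cP^+\h\cap\g .
\end{equation}
Here $\cP^+$ denotes the fiberwise polynomials vanishing along $M$. For a double vector bundle with core $C$, one has $\g=\wh A\oplus\wh B\oplus C$, where $\wh A,\wh B$ are extensions of $A,B$ by $B^*\otimes C$ and $A^*\otimes C$. For $\h=\wh A'\oplus\wh B'\oplus C'$, the condition says that $\wh A'\cap(B^*\otimes C)=B^*\otimes C'$, and likewise for $\wh B'$. The quotients with trivial side bundles had been treated by Li-Bland \cite[Section 2.5.3]{lb}.

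In this article we drop all three assumptions on $\h$: that it is graded, that it has constant rank, and that it satisfies \eqref{eq:me}. Let $\h_m\subset\g_m$ be any family of Lie subalgebras which is \emph{smooth}, in the sense that each element of $\h$ extends to a smooth section with values in $\h$. Let $E_\lin$ be the normal bundle of $M$ in $E$, and let $F\subset E_\lin$ be the image of $\h$ under evaluation along $M$. We take $M$ to be connected. Our main result (Theorems \ref{th:main}, \ref{th:graded} and \ref{th:dvb}) is the following.\medskip

\noindent{\bf Theorem A.} {\it For every smooth family of Lie subalgebras $\h\subset\g$, the following are equivalent:
\begin{enumerate}
\item $E/H$ is Hausdorff;
\item $E/H$ is a manifold, with $E\to E/H$ a submersion;
\item $F$ is a vector subbundle, and there is a diffeomorphism $E_\lin\to E$ over $M$ taking the cosets of $F$ to the $H$-orbits.
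\end{enumerate}
If $E$ is a double vector bundle, or if $\h$ is graded, they are also equivalent to:
\begin{enumerate}
\setcounter{enumi}{3}
\item all $H$-orbits have the same dimension.
\end{enumerate}
If $\h$ is graded, the map in {\rm (c)} can be chosen to be an isomorphism of $n$-graded bundles.}\medskip

Thus the only obstruction to a smooth quotient is the Hausdorff property. Condition \eqref{eq:me} implies (d), so the existence of Meinrenken's quotients is a special case. Among $n$-fold vector bundles, the range $n\le 2$ for criterion (d) is optimal. For $n\ge3$, no condition on the Taylor expansions of $\h$ at the individual points of $M$ is equivalent to (a); see Section \ref{sec:triple}.

For graded quotients we also remove the assumption that the base is fixed. Let $f\colon M\to M''$ be a surjective submersion with connected fibers. Consider a singular foliation of $E$ which is spanned by homogeneous vector fields of arbitrary degrees and lies over $f$ (Definition \ref{def:fol}). Call the non-empty intersections of its leaves with the fibers of $E$ its \emph{traces}. We prove (Theorem \ref{th:base}):\medskip

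\noindent{\bf Theorem B.} {\it The leaves are the fibers of a quotient $E\to E''$ of $n$-graded bundles, with base map $f$, if and only if the leaf space is Hausdorff and the traces are contractible. Equivalently, the leaves have constant dimension and the traces are connected.}\medskip

This gives a bijection between the quotients over $f$ and certain graded Lie algebroids (Theorem \ref{th:class}). For $f=\id$ it is the bijection of \cite{me}.

The second criterion in Theorem B is close to known results. Local normal forms for homogeneous foliations of constant rank are provided by the Frobenius theorems of Bursztyn--Cueca--Mehta \cite{bcm}, Grabowska--Grabowski \cite{gg} and Grabowski--L\'opez-Gord\'on \cite{gl}. Quotients with a change of base appear in \cite{mac} for vector bundles, in \cite{zz} for graded manifolds of degree one, and in \cite{bcmz} for symplectic graded manifolds of degree two. In those results constant rank is a hypothesis, whereas in the Hausdorff criteria above it is part of the conclusion.

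Arguments in the graded case use the scalar multiplications to move everything close to $M$. This is not possible for general $\h$, and the map in Theorem A(c) cannot always be chosen to be a polynomial automorphism (Example \ref{ex:nonpol}). We use instead an induction on the fiber dimension. Its two main ingredients are a variant of Newman's theorem on small orbits \cite{new,dre} and a theorem of Meigniez \cite{mei} on submersions with Euclidean fibers. The argument applies to any set of smooth triangular vector fields, and hence also to double cosets in nilpotent Lie groups (Section \ref{sec:cosets}).

\section{Multigraded bundles and their vector fields}
We first collect the facts that will be needed. Manifolds are Hausdorff and second countable, and $M$ is connected.

\subsection{Multigraded bundles}
Let $p\colon E\to M$ be an $n$-graded bundle, with scalar multiplications $\kappa_t$, $t\in\R^n$, and with $M\subset E$ their fixed point set. \emph{Morphisms} are smooth equivariant maps. By \cite{gr2} (see also \cite[Section 2]{me}), there are local trivializations $E|_U\cong U\times\R^N$ with fiber coordinates $x_1,\dots,x_N$ such that
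\[ \kappa_t^*x_j=t^{w_j}x_j,\qquad w_j\in(\Z_{\ge0})^n\setminus\{0\}.\]
We order these \emph{homogeneous coordinates} by non-decreasing total weight $|w_j|$, the sum of the entries of $w_j$. The largest total weight is the \emph{order} of $E$. An $n$-fold vector bundle is the case $w_j\in\{0,1\}^n$.

The functions $\phi$ with $\kappa_t^*\phi=t^d\phi$ are the fiberwise polynomials of weight $d$. They are the sections of a vector bundle $\cP^d$. We write $d\le d'$ for the componentwise ordering of $\Z^n$, and $d<d'$ if in addition $d\ne d'$.

The \emph{linear approximation} $E_\lin=\ker(Tp)|_M$ is a graded vector bundle. A fiber preserving map $\varphi$ which preserves the zero sections has a linear approximation $\varphi_\lin$, its fiber derivative along $M$. A morphism over $M$ with invertible linear approximation is an isomorphism. Indeed, in homogeneous coordinates each of its components differs from that of $\varphi_\lin$ by a polynomial in coordinates of smaller total weight.

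\subsection{Homogeneous vector fields}\label{subsec:vf}
A vector field $X$ on $E$ is \emph{homogeneous of degree} $d\in\Z^n$ if $\kappa_t^*X=t^dX$ for invertible $t$. Its flow then satisfies
\begin{equation}\label{eq:flow}
\kappa_t\circ\exp(sX)=\exp(t^{-d}sX)\circ\kappa_t .
\end{equation}
Applying $X$ to the coordinates, one finds three cases. If $d\not\le0$, then $X$ vanishes along $M$. If $d=0$, then $X$ is projectable and tangent to $M$; by \eqref{eq:flow}, its flow consists of morphisms, and is defined on all of $E_m$ as long as it is defined at $m$. If $d<0$, then $X$ is locally of the form
\begin{equation}\label{eq:tri}
X=\sum_{j=1}^N a_j(m,x_1,\dots,x_{j-1})\frac{\p}{\p x_j}.
\end{equation}
We call a vector field on $U\times\R^N$ \emph{triangular} if it has the form \eqref{eq:tri}, with arbitrary smooth coefficients. Triangular vector fields are complete, since their flows are found by successive integration.

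For $d\le0$, the vector fields of degree $d$ are the sections of a vector bundle $\fa^d\to M$. Put
\[ \fa=\bigoplus_{d\le0}\fa^d,\qquad \g=\bigoplus_{d<0}\fa^d .\]
Then $\fa$ is a Lie algebroid of finite rank, with anchor given by projection to $M$, and $\g$ is the bundle of nilpotent Lie algebras of \cite{me}.

\subsection{Orbits}\label{subsec:orbits}
Let $\cS$ be a set of vector fields on a manifold $Z$. Its \emph{orbits} are the classes of the equivalence relation $R\subset Z\times Z$ generated by the flows of its elements. By the Stefan--Sussmann theorem \cite{ste,sus}, the orbits are connected, injectively immersed submanifolds, and every vector tangent to an orbit extends to a local vector field tangent to all orbits. We use the following standard consequences.

Transversality to the orbits is an open condition, and orbits of constant dimension form a regular foliation. If a vector field is tangent to all orbits, then each of its integral curves stays in one orbit, because the set of times spent in a given orbit is open.

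The map $Z\to Z/R$ is open. Hence $Z/R$ is Hausdorff if and only if $R$ is closed.

Finally, a closed orbit is an embedded submanifold. Indeed, it is a countable union of compact coordinate balls, and by Baire's theorem one of them has an interior point for the subspace topology. The orbit is embedded near that point, and the flows carry that point to any other point of the orbit.

\subsection{Straightenings}
Let $\h\subset\g$ be a smooth family of Lie subalgebras. The orbits of $\Gamma(\h)$ are those of the groups $H_m=\exp\h_m$, and their tangent spaces are spanned by the values of $\Gamma(\h)$. In particular $F_m=T_m(H_m\cdot m)$. We call $\h$ \emph{graded} if every $\h_m$ is a graded subspace.

\begin{definition}
A \emph{straightening} is a diffeomorphism $\varphi\colon E_\lin\to E$ over $M$ which preserves the zero section, has $\varphi_\lin=\id$, and takes the cosets of the subspaces $F_m$ to the $H$-orbits.
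\end{definition}

The following lemma is proved by the rescaling argument familiar from the uniqueness of tubular neighborhoods.

\begin{lemma}\label{lem:glue}
Suppose that $M$ is covered by open sets $U$ with diffeomorphisms $\Psi\colon E|_U\to U\times\R^q\times\R^k$ over $U$, taking the $H$-orbits to the sets $\{(m,y)\}\times\R^k$. Then $F$ is a vector subbundle and a straightening exists. If the maps $\Psi$ are morphisms, for suitable gradings of $\R^q$ and $\R^k$, then the straightening can be chosen to be a morphism.
\end{lemma}
\begin{proof}
After a fiberwise translation, $\Psi$ preserves the zero sections. Then $\Psi_\lin$ takes $F|_U$ to $U\times 0\times\R^k$. Hence $F$ is a subbundle, and $\Psi^{-1}\circ\Psi_\lin$ is a straightening over $U$.

Let $\varphi_0,\varphi_1$ be straightenings over open sets $U_0,U_1$, and put $g=\varphi_0^{-1}\circ\varphi_1$ over $U_0\cap U_1$. Using the vector bundle structure of $E_\lin$, define
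\[ g_\tau(v)=\tau^{-1}g(\tau v)\quad(0<\tau\le1),\qquad g_0(v)=v.\]
This is smooth in $(\tau,v)$, since $g_\lin=\id$. Each $g_\tau$ is a diffeomorphism which permutes the cosets of $F$, fixes the zero section, and has linear approximation the identity. It is a morphism if $g$ is one.

Choose a partition of unity $1-\chi,\chi$ on $U_0\cup U_1$ subordinate to $U_0,U_1$. The map given on the fiber at $m\in U_0\cap U_1$ by $\varphi_0\circ g_{\chi(m)}$ extends, by $\varphi_0$ and $\varphi_1$, to a straightening over $U_0\cup U_1$. It agrees with $\varphi_0$ outside $U_1$. Apply this step successively to the members of a countable locally finite cover. Near any given point of $M$, the resulting sequence of straightenings is eventually constant.
\end{proof}

\section{Quotient constructions}
In this section we prove the equivalence of (a), (b), (c) in Theorem A. The main point is to rule out two phenomena: jumps in the orbit dimension, and orbits that return to a small transversal.

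\subsection{Submersions with small fibers}
Both are excluded by the next lemma. It is a version of Newman's theorem \cite{new}, proved by a degree argument in the manner of Dress \cite{dre}; see \cite{kkm,mr} for related statements. Let $B_r\subset\R^q$ be the open ball of radius $r$ about $0$.

\begin{lemma}\label{lem:newman}
Let $\phi\colon B_4\to\R^l$ be a submersion all of whose fibers have diameter at most $1$. Then $l=q$, and $\phi$ is injective on $B_2$.
\end{lemma}
\begin{proof}
We may assume $q>0$. Averaging local sections of $\phi$ with a partition of unity, we obtain a smooth map $\psi\colon\phi(B_4)\to\R^q$ such that $\psi(z)$ lies in the convex hull of $\phi^{-1}(z)$. Then $g=\psi\circ\phi$ satisfies $|g(y)-y|\le1$ for all $y$.

Let $v\in B_1$ be a regular value of $g$; note that $g^{-1}(v)\subset B_2$. The linear homotopy from $g$ to the identity avoids $v$ on the boundary of $B_3$. By homotopy invariance of the Brouwer degree,
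\begin{equation}\label{eq:degree}
\sum_{y\in g^{-1}(v)}\operatorname{sign}\det T_yg=1 .
\end{equation}
In particular $T_yg$ is invertible for some $y$, so $l\ge q$. Since $\phi$ is a submersion, $l=q$ and $\phi$ is a local diffeomorphism. Its Jacobian has constant sign, because $B_4$ is connected.

For $y\in B_2$, the fiber through $y$ is discrete, closed in $B_4$, and contained in $B_3$. Hence it is finite, say of cardinality $c(y)$. Choose disjoint open neighborhoods of its points on which $\phi$ is injective. For $y'$ close to $y$, the fiber through $y'$ has one point in each of them. It has no other points, since otherwise such points would accumulate in $\overline{B_3}$ at a further point of the fiber through $y$. Thus $c$ is constant on $B_2$.

The set $g^{-1}(v)$ is a union of fibers of $\phi$, and $\det T_yg=\det T_{\phi(y)}\psi\cdot\det T_y\phi$ has constant sign on each of them. So $c$ divides the left side of \eqref{eq:degree}, which gives $c=1$.
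\end{proof}

\subsection{Quotients in families}
Let $U$ be diffeomorphic to a Euclidean space, possibly a point. Let $\cS$ be a set of vector fields on $U\times\R^N$, tangent to the second factor. We call $\cS$ \emph{standard} if there is a diffeomorphism $U\times\R^N\to U\times\R^q\times\R^k$ over $U$ taking the orbits to the sets $\{(m,y)\}\times\R^k$. We will use the following result.

\begin{theorem}[Meigniez {\cite[Corollary 31]{mei}}]\label{th:meigniez}
A smooth surjective submersion all of whose fibers are diffeomorphic to $\R^k$ is a smooth locally trivial fiber bundle.
\end{theorem}

\begin{proposition}\label{prop:family}
Suppose that the orbit space $Y$ of $\cS$ is Hausdorff, and that the restriction of $\cS$ to $\{m\}\times\R^N$ is standard for each $m\in U$. Then $\cS$ is standard.
\end{proposition}
\begin{proof}
By assumption, the orbits in $\{m\}\times\R^N$ are the fibers of a trivial bundle $\pi_m\colon\R^N\to\R^{q(m)}$ with Euclidean fibers. We do not assume any regularity of $\pi_m$ or $q(m)$ in $m$.

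Fix $(m_0,x_0)\in U\times\R^N$ and put $q=q(m_0)$. We may assume $\pi_{m_0}(x_0)=0$. Choose a section $\sigma\colon\R^q\to\R^N$ of $\pi_{m_0}$ with $\sigma(0)=x_0$, and put
\[ \phi_m=\pi_m\circ\sigma\colon B_4\to\R^{q(m)} .\]
We claim that Lemma \ref{lem:newman} applies to $\phi_m$ for all $m$ in a neighborhood $U'$ of $m_0$. First, $\phi_m$ is a submersion at $y$ exactly when $\sigma$ is transverse at $y$ to the orbits in $\{m\}\times\R^N$. This condition is open in $(m,y)$, and it holds on the compact set $\{m_0\}\times\overline{B_4}$. Second, suppose there were $m_i\to m_0$ and $y_i,y_i'\in B_4$ with $\phi_{m_i}(y_i)=\phi_{m_i}(y_i')$ and $|y_i-y_i'|>1$. Pass to a subsequence with $y_i\to y$ and $y_i'\to y'$. Since the orbit relation is closed, $(m_0,\sigma(y))$ and $(m_0,\sigma(y'))$ lie in the same orbit. Hence $y=y'$, a contradiction. This proves the claim.

By the lemma, $q(m)=q$ on $U'$. So the orbit dimension $k=N-q$ is locally constant, hence constant, and the orbits form a regular foliation. The lemma also shows that the transversal $U'\times\sigma(B_2)$ through $(m_0,x_0)$ meets each leaf at most once. Transversals of this kind map homeomorphically onto open subsets of $Y$, and the transition maps are smooth, being locally given by holonomy. Thus $Y$ is a manifold, and $\pi\colon U\times\R^N\to Y$ is a submersion (cf.\ \cite[Chapter I]{pal}).

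The induced map $Y\to U$ is a surjective submersion. Its fiber at $m$ is diffeomorphic to $\R^q$, since the restriction of $\pi$ and the map $\pi_m$ are surjective submersions with the same fibers. By Theorem \ref{th:meigniez} and the contractibility of $U$, we have $Y\cong U\times\R^q$ over $U$. The fibers of $\pi$ are diffeomorphic to $\R^k$, and its base $Y$ is now known to be contractible. By the same theorem, $\pi$ is a trivial bundle as well.
\end{proof}

\subsection{Triangular vector fields}

\begin{theorem}\label{th:tri}
Every set $\cS$ of triangular vector fields on $U\times\R^N$ with Hausdorff orbit space is standard.
\end{theorem}
\begin{proof}
We use induction on $N$, for all $U$ at once. The case $N=0$ is trivial. The orbit relation remains closed on restriction to $\{m\}\times\R^N$, so by Proposition \ref{prop:family} we may assume in the inductive step that $U$ is a point. The coefficient $a_1$ in \eqref{eq:tri} is then a constant.

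Suppose that $a_1=0$ for every element of $\cS$. Then $\cS$ consists of triangular vector fields on $\R\times\R^{N-1}$, with $x_1$ as the parameter, and the induction hypothesis applies.

Otherwise we may assume, after rescaling, that some $X\in\cS$ has $a_1=1$. The map
\[ x\mapsto\exp(x_1X)(0,x_2,\dots,x_N)\]
has components of the form $x_j+b_j(x_1,\dots,x_{j-1})$. Hence it is a diffeomorphism which preserves the class of triangular vector fields. It takes $\p/\p x_1$ to $X$, so we may assume $\p/\p x_1\in\cS$. For $V=\sum_j a_j\,\p/\p x_j\in\cS$ and $s\in\R$, put
\[ V_s=\sum_{j\ge2}a_j(s,x_2,\dots,x_{j-1})\frac{\p}{\p x_j}.\]
The $V_s$ form a set $\cS'$ of triangular vector fields on $\R^{N-1}$.

We claim that $\cS$ has the same orbits as $\{\p/\p x_1\}\cup\cS'$, namely the sets $\R\times O'$ with $O'$ an orbit of $\cS'$. Every $V\in\cS$ is tangent to these sets. Conversely, $V_s$ agrees with $V-a_1\p/\p x_1$ along $x_1=s$, so it is tangent to the $\cS$-orbits there. Both $V_s$ and the $\cS$-orbits are invariant under translation in $x_1$, so it is tangent to them everywhere. The claim follows from Section \ref{subsec:orbits}.

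In particular $\cS'$ has the same orbit space as $\cS$. It is standard by induction, and hence so is $\cS$.
\end{proof}

\subsection{Criterion for quotients}

\begin{theorem}\label{th:main}
Let $E\to M$ be an $n$-graded bundle, and $\h\subset\g$ any smooth family of Lie subalgebras. The following are equivalent:
\begin{enumerate}
\item $E/H$ is Hausdorff;
\item $E/H$ is a manifold, with $E\to E/H$ a submersion;
\item $F\subset E_\lin$ is a vector subbundle, and there exists a straightening.
\end{enumerate}
\end{theorem}
\begin{proof}
A straightening identifies $E\to E/H$ with $E_\lin\to E_\lin/F$, so (c) implies (b). Clearly (b) implies (a). Assume (a), and cover $M$ by coordinate balls $U$ over which $E$ has homogeneous coordinates. The sections of $\h$ are triangular on $E|_U$, and their orbit space is Hausdorff. Theorem \ref{th:tri} gives the maps $\Psi$ required in Lemma \ref{lem:glue}, which proves (c).
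\end{proof}

\begin{remark}
Every Hausdorff quotient $E\to E/H$ is therefore a quotient by a single free and proper action of the vector bundle $F$. This action depends on the straightening. For the graded quotients of \cite{me}, a product decomposition and a canonical tower of affine bundles are given there.
\end{remark}

\section{Graded quotients}
Let $f\colon M\to M''$ be a surjective submersion with connected fibers. By a \emph{quotient over $f$} we mean a morphism of $n$-graded bundles $\pi\colon E\to E''$, with base map $f$, which is a surjective submersion. Quotients with the same fibers are isomorphic, and will be identified.

\subsection{Homogeneous foliations}
For a quotient $\pi$, the map $\pi_\lin$ is fiberwise surjective. Hence the pullbacks of homogeneous coordinates on $E''$ can be completed to homogeneous coordinates on $E$. We thus have local base coordinates $(r,s)$ and fiber coordinates $(u,y)$ in which
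\begin{equation}\label{eq:normal}
\pi(r,s;u,y)=(s;y).
\end{equation}
Each fiber of $\pi$ is a bundle of Euclidean spaces over a fiber of $f$, and so is connected. Its tangent spaces are spanned by the homogeneous vector fields $\p/\p r_i$ and $\p/\p u_i$, which may be cut off by functions on $M$. So the fibers of every quotient form a foliation of the following kind.

\begin{definition}\label{def:fol}
A \emph{homogeneous singular foliation over $f$} is the partition of $E$ into the orbits, called \emph{leaves}, of a set $\cS$ of homogeneous vector fields such that
\begin{enumerate}
\item[(i)] the values of $\cS$ span the tangent spaces of the leaves;
\item[(ii)] $f\circ p$ is constant on each leaf;
\item[(iii)] along $M$, the elements of degree $0$ span $\ker Tf$.
\end{enumerate}
Its \emph{traces} are the non-empty intersections of the leaves with the fibers $E_m$.
\end{definition}

\begin{theorem}\label{th:base}
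For a homogeneous singular foliation over $f$, the following are equivalent:
\begin{enumerate}
\item the leaves are the fibers of a quotient over $f$;
\item the leaf space is Hausdorff, and the traces are contractible;
\item the leaves have constant dimension, and the traces are connected.
\end{enumerate}
\end{theorem}
\begin{proof}
By \eqref{eq:normal}, (a) implies (b) and (c). For the converse implications, we construct transversals which serve as charts for the leaf space.

\emph{Step 1: the transversal.} Fix $m\in M$, let $O_m$ be the leaf through $m$, and let $l$ be the rank of $\ker Tf$. By Section \ref{subsec:vf},
\[ T_mO_m=\ker T_mf\oplus F_m,\]
where $F_m\subset (E_\lin)_m$ has a basis $X_1(m),\dots,X_k(m)$ with $X_i\in\cS$ of degrees $-v_i<0$. Let $\Sigma\ni m$ be the image of a local section of $f$. In homogeneous coordinates $E|_\Sigma\cong\Sigma\times\R^N$, let $W=\Sigma\times\R^q$, where $\R^q$ is a coordinate subspace complementary to $F_m$. Define
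\[ \Phi\colon\R^k\times W\to E|_\Sigma,\qquad \Phi(u,e)=\exp(u_1X_1)\cdots\exp(u_kX_k)\,e .\]
If $u_i$ is given the weight $v_i$, this is a morphism by \eqref{eq:flow}. Its linear approximation is invertible at $m$. After shrinking $\Sigma$, it is therefore an isomorphism.

For any leaf $O$, the set $O\cap W$ lies in a single fiber $W_s$, by (ii). Since $\Phi(u,e)$ lies on the leaf through $e$,
\begin{equation}\label{eq:split}
O\cap E_s=\Phi\big(\R^k\times(O\cap W)\big).
\end{equation}
Along $W$, the $X_i$ span a complement to $TW$ in $T(E|_\Sigma)$, and the elements of $\cS$ of degree $0$ span $TE$ modulo $T(E|_\Sigma)$. So $W$ is transverse to all leaves, and $O\cap W$ is a submanifold of $O$ of codimension $k+l$. As $\dim O_m=k+l$, the set $O_m\cap W$ is countable.

\emph{Step 2: after shrinking $\Sigma$, each leaf meets $W$ at most once.} Under (c), every non-empty $O\cap W$ is countable, and it is connected by \eqref{eq:split}. So it is a point.

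Now assume (b). The dilations $\delta_\tau=\kappa_{(\tau,\dots,\tau)}$, $\tau>0$, preserve $W$ and permute the leaves. The countable set $O_m\cap W\subset W_m$ is invariant under them, and hence equals $\{m\}$. Put $\rho=\sum_j|x_j|^{1/|w_j|}$, so that $\rho\circ\delta_\tau=\tau\rho$.

We claim that, for $\Sigma$ sufficiently small, $\rho$ is bounded on each set $O\cap W$. Otherwise there are $s_i\to m$ in $\Sigma$ and points $e_i,e_i'\in W_{s_i}$ on a common leaf, with $\rho(e_i')>i\,\rho(e_i)$. Applying dilations, we may assume $\rho(e_i')=1$. Then $e_i\to m$, and a subsequence of $e_i'$ converges to some $e'\in W_m$ with $\rho(e')=1$. Since the orbit relation is closed, $e'\in O_m\cap W$, a contradiction.

The leaves are closed, hence embedded. So each non-empty $O\cap W$ is a compact manifold without boundary. It is contractible by \eqref{eq:split}, and therefore is a point.

\emph{Step 3: the quotient.} Let $V=f(\Sigma)$ and $m'\in f^{-1}(V)$. By (iii), and since the fibers of $f$ are connected, a composition of flows of elements of $\cS$ of degree $0$ takes $m'$ to a point $s\in\Sigma$. This composition is an isomorphism of $n$-graded bundles over neighborhoods of $m'$ and $s$, and it moves points within their leaves. Choose $Z_1,\dots,Z_l\in\cS$ of degree $0$ whose values at $s$ are a basis of $\ker T_sf$. For a small ball $B\subset\R^l$ and a small neighborhood $\Sigma'\subset\Sigma$ of $s$, the map
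\begin{equation}\label{eq:chart}
B\times E|_{\Sigma'}\to E,\qquad (r,e)\mapsto\exp(r_1Z_1)\cdots\exp(r_lZ_l)\,e
\end{equation}
is an isomorphism onto the restriction of $E$ to a neighborhood of $s$.

It follows that each leaf in $E|_{f^{-1}(V)}$ meets $W$, in exactly one point by Step 2. In the charts given by \eqref{eq:chart} and $\Phi$, the resulting map $\pi_W\colon E|_{f^{-1}(V)}\to W$ is the projection $B\times\R^k\times W|_{\Sigma'}\to W|_{\Sigma'}$. So $\pi_W$ is a morphism and a surjective submersion, and its fibers are the leaves. If $W'$ is a second transversal, over $V'$, then $\pi_{W'}|_W$ and $\pi_W|_{W'}$ are mutually inverse isomorphisms over $V\cap V'$. These charts make the leaf space into an $n$-graded bundle over $M''$, proving (a).
\end{proof}

\begin{remark}
Both halves of (b) and of (c) are needed. The rotation vector field on the vector space $\R^2$ has Hausdorff leaf space. The vector field $x\,\p/\p y$, with $x,y$ of weights $1,2$, has contractible leaves. The horizontal foliation of the flat M\"obius line bundle, with $M''$ a point, is regular. None of them defines a quotient.
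\end{remark}

\begin{theorem}\label{th:graded}
Let $\h\subset\g$ be a smooth family of graded Lie subalgebras. The conditions of Theorem \ref{th:main} hold if and only if the $H$-orbits have constant dimension. In this case there is a straightening which is an isomorphism of $n$-graded bundles.
\end{theorem}
\begin{proof}
Constant dimension is clearly necessary. If it holds, then the homogeneous sections of $\h$ define a foliation over $f=\id$ satisfying Theorem \ref{th:base}(c). By Steps 1 and 2 of that proof, the orbits are locally the sets $\Phi(\R^k\times\{e\})$. Apply Lemma \ref{lem:glue} to the morphisms $\Phi^{-1}$.
\end{proof}

\subsection{Classification}
For a graded vector subbundle $\fk\subset\fa$, let $\fk^+$ be the kernel of the evaluation map $\fk\to TE|_M$. Consider the fiberwise condition
\begin{equation}\label{eq:cond}
(\fk^+)^d=\sum_{j>0}\cP^j\,\fk^{d-j}.
\end{equation}
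For $\fk\subset\g$, its validity for all $d<0$ is Meinrenken's condition \eqref{eq:me}.

\begin{theorem}\label{th:class}
The quotients of $E$ over $f$ correspond bijectively to the graded Lie subalgebroids $\fk\subset\fa$ over $M$ such that
\begin{enumerate}
\item the anchor of $\fk$ has image $\ker Tf$;
\item \eqref{eq:cond} holds for all $d\le0$;
\item the orbits of $\Gamma(\fk)$ have connected traces.
\end{enumerate}
The quotient is the orbit space of $\Gamma(\fk)$. If the fibers of $f$ are simply connected, then {\rm (c)} follows from {\rm (a)} and {\rm (b)}.
\end{theorem}
\begin{proof}
Given a quotient $\pi$, let $\fk_\pi\subset\fa$ consist of the elements tangent to its fibers. In the coordinates \eqref{eq:normal}, this is the part of degree $\le0$ of the free module on the $\p/\p r_i,\ \p/\p u_i$ over the fiberwise polynomials. So it is a Lie subalgebroid satisfying (a), (b), (c), and its orbits are the fibers of $\pi$.

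Conversely, let $\fk$ satisfy (a) and (b). The left side of \eqref{eq:cond} is the kernel of a bundle map, and the right side is the image of one. Their common rank is thus both upper and lower semicontinuous. Hence $\fk/\fk^+$ has constant rank $c$.

Let $S$ be a graded complement to $\fk_m^+$ in $\fk_m$. By \eqref{eq:cond} and induction on the total degree, starting from the lowest, every element of $\fk_m$ is a combination of elements of $S$ with polynomial coefficients. So the values of $\fk_m$ span a space of dimension at most $c$ at each point of $E_m$. The dimension equals $c$ at $m$, hence near $m$, and hence on all of $E_m$ by homogeneity. Thus $\Gamma(\fk)$ spans an involutive distribution of constant rank, which defines a homogeneous foliation over $f$.

If (c) holds, Theorem \ref{th:base} gives a quotient $\pi$ with $\fk\subset\fk_\pi$. These two bundles have the same image in $TE|_M$, and both satisfy \eqref{eq:cond}. Induction on the total degree gives $\fk=\fk_\pi$.

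Finally, the maps \eqref{eq:chart} exist without assuming (c). They show that each leaf is a locally trivial bundle over a fiber of $f$, with the traces as its fibers. If the base of this bundle is simply connected, the traces are connected by the homotopy exact sequence.
\end{proof}

\begin{remark}
For $f=\id$, the same proof applies with $\g$ in place of $\fa$, using \eqref{eq:cond} only for $d<0$. This recovers the classification in \cite{me}.
\end{remark}

\section{Double vector bundles}
We return to families $\h$ that need not be graded. In low order, the Hausdorff property can be read off from the orbit dimensions.

\subsection{Bundles of low order}
Suppose $E$ has order at most $3$. Locally $E|_U\cong U\times V_1\times V_2\times V_3$, with coordinates $x,y,z$ of total weights $1,2,3$. An element of $\g_m$ is a vector field
\begin{equation}\label{eq:low}
X(x,y,z)=\big(v,\ \alpha(x),\ \beta(x)+\omega(y)\big),
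\end{equation}
where $v\in V_1$, the map $\alpha$ is affine, $\beta$ is polynomial, and $\omega$ is linear. Let $V'_m\subset V_1$ be the image of $\h_m$ under $X\mapsto v$. Equivalently, $V'$ is the projection of $F$ to the part of $E_\lin$ of total weight $1$.

\begin{proposition}\label{prop:low}
Suppose the $H$-orbits have constant dimension. If $E$ has order at most $2$, or if $E$ has order $3$ and $V'$ has constant rank, then $E/H$ is Hausdorff.
\end{proposition}
\begin{proof}
The orbit relation $R$ lies in $E\times_ME$, so we may check locally over $M$ that it is closed. If $V_3=0$, then
\[ \exp(X)(x,y)=\big(x+v,\ y+\alpha(x+\tfrac12v)\big).\]
If instead $v=0$, then
\[ \exp(X)(x,y,z)=\big(x,\ y+\alpha(x),\ z+\beta(x)+\omega(y+\tfrac12\alpha(x))\big).\]
In both cases, for $e,e'\in E_m$,
\begin{equation}\label{eq:mid}
e'=\exp(X)\,e\quad\Longleftrightarrow\quad e'-e=X\Big(\frac{e+e'}{2}\Big).
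\end{equation}
Recall that $H_m=\exp\h_m$. In order at most $2$, it follows that $(e,e')\in R$ if and only if $e'-e$ is tangent to the orbit at the midpoint of $e$ and $e'$. The tangent spaces to the orbits form a vector subbundle of $TE$, which is a closed subset. So $R$ is closed.

In order $3$, choose local sections $X_1,\dots,X_l$ of $\h$ whose components $v_1,\dots,v_l$ form a frame of $V'$. After shrinking $U$, choose a common complement $V''\subset V_1$ to the spaces $V'_m$. The elements of $\h$ with $v=0$ form a family of subalgebras $\h_0$. It is smooth, as one sees by subtracting combinations of the $X_i$ from sections of $\h$. Its orbits have codimension $l$ in the $H$-orbits, so they have constant dimension. By \eqref{eq:mid}, its orbit relation $R_0$ is closed.

For $e=(m,x,y,z)$, write $x\equiv\sum_i c_iv_i(m)$ modulo $V''$, and put $\theta(e)=\exp(-\sum_ic_iX_i)\,e$. The map $\theta$ is continuous, it preserves each $H$-orbit, and $\theta(e)$ has its $x$-component in $V''$. If $\theta(e')=\exp(X)\theta(e)$ with $X\in\h_m$, then $v\in V'_m\cap V''=0$. Hence $R=(\theta\times\theta)^{-1}(R_0)$, which is closed.
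\end{proof}

\subsection{Quotients}
Let $D$ be a double vector bundle, and choose a decomposition $D\cong A\times_MB\times_MC$. By \eqref{eq:low}, the elements of $\g=\wh A\oplus\wh B\oplus C$ over $m$ are pairs $(v,\alpha)$, with $v\in A_m\oplus B_m$ and $\alpha\colon A_m\oplus B_m\to C_m$ affine. The existence of the quotient reduces to linear algebra.

\begin{theorem}\label{th:dvb}
Let $\h\subset\wh A\oplus\wh B\oplus C$ be any smooth family of Lie subalgebras. Then $D/H$ is a manifold, with $D\to D/H$ a submersion, if and only if
\begin{equation}\label{eq:rank}
\dim V'_m+\dim\{\alpha(x)\colon (0,\alpha)\in\h_m\}
\end{equation}
is independent of $m\in M$ and $x\in A_m\oplus B_m$. In this case $D/H$ is diffeomorphic over $M$ to $(A\oplus B\oplus C)/F$.
\end{theorem}
\begin{proof}
The number \eqref{eq:rank} is the dimension of the orbit through any point $(x,c)\in D_m$. Since $D$ has order at most $2$, the result follows from Proposition \ref{prop:low} and Theorem \ref{th:main}.
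\end{proof}

These quotients need not become graded after a polynomial change of variables.

\begin{example}\label{ex:nonpol}
Let $M$ be a point, $A=B=\R$ and $C=\R^3$, with coordinates $a,b,c_1,c_2,c_3$. Let $\h$ be spanned by the commuting vector fields
\[ \frac{\p}{\p c_1}+a\frac{\p}{\p c_2},\qquad
-a\frac{\p}{\p c_1}+\frac{\p}{\p c_2}+b\frac{\p}{\p c_3}.\]
They are independent everywhere, so a straightening exists. The quotient map is $(a,b,w)$, where
\[ w=ab\,c_1-b\,c_2+(1+a^2)c_3 .\]
Every invariant polynomial lies in $\R(a,b)[w]$. Since the coefficients of $w$ have no common factor, Gauss's lemma shows that it lies in $\R[a,b,w]$. At the complex points with $a=\sqrt{-1}$ and $b=0$, the differential of $w$ is a combination of $da$ and $db$. So no three invariant polynomials belong to a polynomial coordinate system on $D$. Hence no straightening is polynomial with polynomial inverse.
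\end{example}

\section{Application: double cosets in nilpotent Lie groups}\label{sec:cosets}
The fibers of $E/H$ are double coset spaces of the groups $G_m$. Theorem \ref{th:tri} applies equally to nilpotent groups which have no grading.

\begin{theorem}\label{th:cosets}
Let $L$ be a connected, simply connected nilpotent Lie group, and let $H,K\subset L$ be connected Lie subgroups. If $H\backslash L/K$ is Hausdorff, then there is a diffeomorphism $L/K\cong\R^q\times\R^k$ taking the $H$-orbits to the sets $\{y\}\times\R^k$. In particular, all double cosets have the same dimension, and $H\backslash L/K\cong\R^q$.
\end{theorem}
\begin{proof}
There is a chain of closed connected subgroups $L=L_0\supset L_1\supset\dots\supset L_N=K$, each normal of codimension one in its predecessor. If $\xi_j$ lies in the Lie algebra of $L_{j-1}$ but not in that of $L_j$, then
\[ (x_1,\dots,x_j)\mapsto\exp(x_1\xi_1)\cdots\exp(x_j\xi_j)L_j\]
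is a diffeomorphism $\R^j\to L/L_j$; see \cite[Sections 1.1, 1.2]{cg}. The left action on $L/K$ descends to $L/L_j$. There it commutes with right multiplication by $\exp(s\xi_j)$, which is translation in $x_j$. So the $j$-th coefficient of each generating vector field depends only on $x_1,\dots,x_{j-1}$. Now apply Theorem \ref{th:tri}.
\end{proof}

In particular, every proper action of $H$ on $L/K$ has a smooth global slice diffeomorphic to a Euclidean space. The complex algebraic situation is different: Winkelmann \cite{win} found a free and proper triangular action of $\mathbb{C}$ on $\mathbb{C}^5$ whose quotient is not affine. Algebraic slices for certain complex double quotients were constructed by P\"uttmann \cite{put}.

\section{Example: a triple vector bundle}\label{sec:triple}
We conclude by showing that criterion (d) of Theorem A does not extend to triple vector bundles. The question is analogous to Lipsman's conjecture \cite{lip} that free actions of $H$ on $L/K$ are proper. That conjecture holds for two-step groups (Nasrin \cite{nas}) and three-step groups (Baklouti--Khlif \cite{bk}, Yoshino \cite{yos2}), but fails in general \cite{yos1}. Proposition \ref{prop:low} is a counterpart of the positive results which allows stabilizers and parameters. The example below follows the pattern of the known free, non-proper actions \cite{win,yos1}.

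Let $E=\R\times\R^4\to M=\R$, with fiber coordinates $x_1,x_2,y,z$ of weights
\[ (1,0,0),\quad(0,1,0),\quad(1,1,0),\quad(1,1,1).\]
Appending zeros gives an $n$-fold vector bundle for every $n\ge3$. For $\lambda\in C^\infty(\R)$, put
\[ X_\lambda=\lambda(m)\Big(\frac{\p}{\p x_1}+\frac{\p}{\p x_2}\Big)+x_1\frac{\p}{\p y}+(3x_1x_2-1)\frac{\p}{\p z}.\]
This is a section of $\g$, and its last two coefficients have no common zero. It spans a Lie subalgebra bundle $\h_\lambda$ of rank one, all of whose orbits are one-dimensional.

\begin{proposition}
The space $E/H_\lambda$ is Hausdorff if and only if $\lambda$ vanishes either everywhere or nowhere.
\end{proposition}
\begin{proof}
If $\lambda$ has no zeros, then $x_1=0$ is a global slice. If $\lambda=0$, then the orbits are the cosets of a line subbundle of the trivial plane bundle over the space of $(m,x_1,x_2)$. In both cases the quotient is Hausdorff.

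Otherwise, choose $m_i\to m_0$ with $\lambda(m_i)\ne0$ and $\lambda(m_0)=0$. Parametrize the orbit through $(m_i;-1,-1,0,0)$ by $s=x_1=x_2$. Since
\[ \int_{-1}^1s\,ds=\int_{-1}^1(3s^2-1)\,ds=0,\]
this orbit contains $(m_i;1,1,0,0)$. The limits of these two points lie on different orbits, because $x_1$ is constant on the orbits over $m_0$. So the orbit relation is not closed.
\end{proof}

Now take $\lambda(m)=e^{-1/m^2}$, with $\lambda(0)=0$. The quotient is not Hausdorff. Yet at every point of $M$, the bundle $\h_\lambda$ has the same Taylor expansion as some $\h_\mu$ with Hausdorff quotient: take $\mu=0$ at the origin, and at any other point take a positive function $\mu$ with the same germ as $\lambda$. For $n\ge3$, the Hausdorff condition in Theorem A therefore cannot be replaced by any condition imposed separately on the jets of $\h$ at the points of $M$.

\begin{thebibliography}{99}

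\bibitem{bk} A.~Baklouti and F.~Khlif, \emph{Proper actions on some exponential solvable homogeneous spaces}, Internat. J. Math. \textbf{16} (2005), 941--955.

\bibitem{bcmz} H.~Bursztyn, A.~S.~Cattaneo, R.~A.~Mehta and M.~Zambon, \emph{Graded geometry and generalized reduction}, arXiv:2306.01508.

\bibitem{bcm} H.~Bursztyn, M.~Cueca and R.~A.~Mehta, \emph{A geometric characterization of $\mathbb N$-manifolds and the Frobenius theorem}, preprint, 2023.

\bibitem{cg} L.~Corwin and F.~P.~Greenleaf, \emph{Representations of nilpotent Lie groups and their applications, Part I}, Cambridge University Press, 1990.

\bibitem{dre} A.~Dress, \emph{Newman's theorems on transformation groups}, Topology \textbf{8} (1969), 203--207.

\bibitem{gg} K.~Grabowska and J.~Grabowski, \emph{Graded supermanifolds and homogeneity}, arXiv:2411.00537.

\bibitem{gl} J.~Grabowski and A.~L\'opez-Gord\'on, \emph{Homogeneity actions, N-manifolds, and the Frobenius theorem}, arXiv:2606.27135.

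\bibitem{gr1} J.~Grabowski and M.~Rotkiewicz, \emph{Higher vector bundles and multi-graded symplectic manifolds}, J. Geom. Phys. \textbf{59} (2009), 1285--1305.

\bibitem{gr2} J.~Grabowski and M.~Rotkiewicz, \emph{Graded bundles and homogeneity structures}, J. Geom. Phys. \textbf{62} (2012), 21--36.

\bibitem{kkm} H.-T.~Ku, M.-C.~Ku and L.~N.~Mann, \emph{Newman's theorem for pseudo-submersions}, Osaka J. Math. \textbf{20} (1983), 793--801.

\bibitem{lb} D.~Li-Bland, \emph{LA-Courant algebroids and their applications}, Ph.D. thesis, arXiv:1204.2796.

\bibitem{lip} R.~Lipsman, \emph{Proper actions and a compactness condition}, J. Lie Theory \textbf{5} (1995), 25--39.

\bibitem{mac} K.~Mackenzie, \emph{General theory of Lie groupoids and Lie algebroids}, Cambridge University Press, 2005.

\bibitem{mr} L.~F.~McAuley and E.~E.~Robinson, \emph{On Newman's theorem for finite-to-one open mappings on manifolds}, Proc. Amer. Math. Soc. \textbf{87} (1983), 561--566.

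\bibitem{mei} G.~Meigniez, \emph{Submersions, fibrations and bundles}, Trans. Amer. Math. Soc. \textbf{354} (2002), 3771--3787.

\bibitem{me} E.~Meinrenken, \emph{Quotients of double vector bundles and multigraded bundles}, arXiv:2104.01733.

\bibitem{nas} S.~Nasrin, \emph{Criterion of proper actions for 2-step nilpotent Lie groups}, Tokyo J. Math. \textbf{24} (2001), 535--543.

\bibitem{new} M.~H.~A.~Newman, \emph{A theorem on periodic transformations of spaces}, Quart. J. Math. \textbf{2} (1931), 1--8.

\bibitem{pal} R.~Palais, \emph{A global formulation of the Lie theory of transformation groups}, Mem. Amer. Math. Soc. \textbf{22} (1957).

\bibitem{put} A.~P\"uttmann, \emph{Biquotient actions on unipotent Lie groups}, arXiv:math/0701109.

\bibitem{ste} P.~Stefan, \emph{Accessible sets, orbits, and foliations with singularities}, Proc. London Math. Soc. \textbf{29} (1974), 699--713.

\bibitem{sus} H.~Sussmann, \emph{Orbits of families of vector fields and integrability of distributions}, Trans. Amer. Math. Soc. \textbf{180} (1973), 171--188.

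\bibitem{win} J.~Winkelmann, \emph{On free holomorphic $\mathbb C$-actions on $\mathbb C^n$ and homogeneous Stein manifolds}, Math. Ann. \textbf{286} (1990), 593--612.

\bibitem{yos1} T.~Yoshino, \emph{A counterexample to Lipsman's conjecture}, Internat. J. Math. \textbf{16} (2005), 561--566.

\bibitem{yos2} T.~Yoshino, \emph{Criterion of proper actions for 3-step nilpotent Lie groups}, Internat. J. Math. \textbf{18} (2007), 783--795.

\bibitem{zz} M.~Zambon and C.~Zhu, \emph{Distributions and quotients on degree 1 NQ-manifolds and Lie algebroids}, arXiv:1202.1378.

\end{thebibliography}
\end{document}
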